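\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cmax}{C_{\max}}
\newcommand{\copt}{C_{\max}^*}
\newcommand{\pmax}{p_{\max}}
\newcommand{\pmed}{p_{\mathrm{med}}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Prob}{\mathop{\mathbf{Pr}}}
\newcommand{\E}{\mathop{\mathbf{E}}}

\title{Smoothed Performance Guarantees via Median Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the lex-jump algorithm and greedy list scheduling for makespan
minimization on related machines. Brunsch, R\"oglin, Rutten, and Vredeveld
proved that both have a smoothed performance guarantee of~$\Theta(\log\phi)$,
where~$\phi$ bounds the densities of the random job sizes. Their upper bound
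rests on a detailed study of a hierarchy of machine classes.

We replace this study by a single lemma with a proof of a few lines: the
median size of the unfinished jobs at least doubles in every period of four
times the optimal makespan. This gives their tail bound and their bound on
the expectation, both with better constants. We also give a short proof of
the matching lower bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

On related machines, the worst-case guarantees of simple greedy and local
search algorithms deteriorate as the number of machines grows. Brunsch,
R\"oglin, Rutten, and Vredeveld~\cite{BRRV} discovered that this dependence
disappears when the job sizes are randomly perturbed. Their main theorem says
that the expected performance ratio of list scheduling and of the lex-jump
algorithm is at most logarithmic in the perturbation parameter. The purpose of
this article is to give a short and self-contained proof of that theorem.

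An instance~$I$ has~$n$ jobs with sizes $p_1,\ldots,p_n>0$ and~$m$ machines
with speeds $s_1,\ldots,s_m>0$. Any job~$j$ may run on any machine~$i$, where
it takes time~$p_j/s_i$. A schedule assigns each job to one machine. The
\emph{load} of a machine is the total time needed for its jobs, and the
\emph{makespan} is the largest load. We are concerned with two kinds of
schedules.
\begin{itemize}
\item A \emph{list schedule} arises when the jobs are taken in some order and
each is appended to a machine on which it finishes earliest, given the jobs
placed before it. Ties may be broken arbitrarily.
\item A schedule is \emph{lex-jump optimal} if no job can move to another
machine such that the new load of that machine is below the old load of the
machine it left. These schedules are the local optima of the lex-jump
algorithm, and also the pure Nash equilibria of the load balancing game.
\end{itemize}

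\paragraph{Notation.}
For a schedule~$\sigma$ we write~$L_i$ for the load of machine~$i$
and~$\cmax(\sigma)$ for the makespan. The optimal makespan is~$\copt$. The sets
of list schedules and of lex-jump optimal schedules are~$\List(I)$
and~$\Lex(I)$, and the quantity to be bounded is
\[
  R(I)=\max_{\sigma\in\Lex(I)\cup\List(I)}\frac{\cmax(\sigma)}{\copt}\,.
\]
For a set~$U$ of jobs let $p(U)=\sum_{j\in U}p_j$. If $U\neq\emptyset$, its
\emph{median size} is the size of its $\lceil|U|/2\rceil$-th smallest job.
Thus at least half of the jobs in~$U$ have at least the median size, and at
least half have at most the median size. We write~$\pmed$ for the median size
of the set of all jobs and~$\pmax$ for the largest size.

\paragraph{Smoothed analysis.}
Smoothed analysis goes back to Spielman and Teng~\cite{ST}. We work in the
same model as~\cite{BRRV}, which is due to Beier and V\"ocking~\cite{BV}.

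\begin{definition}
Let $\phi\geq1$. A \emph{$\phi$-smooth instance}~$\mathcal I$ is given by
arbitrary numbers~$m$ and~$n$, arbitrary speeds, and arbitrary probability
densities $f_1,\ldots,f_n\colon[0,1]\to[0,\phi]$. An instance
$I\sim\mathcal I$ is obtained by drawing each~$p_j$ independently with
density~$f_j$.
\end{definition}

The sizes are positive almost surely. Since the maximum in~$R(I)$ is taken
after they have been drawn, the list and the local optimum may depend on the
outcome.

\paragraph{Our results.}
We prove the upper bound \cite[Theorem~6]{BRRV} and the matching lower bound
\cite[Theorem~18]{BRRV} with the constants shown in Table~\ref{tab:results}.
The upper bound follows from the inequality
$R(I)<4+4\log_2(\pmax/\pmed)$, which holds for every instance, and from the
fact that~$\pmed$ is rarely much smaller than~$1/\phi$.

\begin{table}[ht]
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
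\begin{tabular}{|l|c|c|}\hline
 & Brunsch et al.~\cite{BRRV} & this article\\\hline
upper bound on $\Prob[R(I)\geq\alpha]$
 & $(32\phi/2^{\alpha/6})^{n/2}$ & $(8\phi/2^{\alpha/4})^{n/2}$\\
upper bound on $\E[R(I)]$
 & $18\log_2\phi+30$ & $4\log_2\phi+12+12/n$\\
lower bound
 & $\lfloor\log_4\phi\rfloor/3$ & $\lfloor\log_2(\phi-1)\rfloor/3$\\\hline
\end{tabular}
\caption{Bounds for list schedules and lex-jump optimal schedules on
$\phi$-smooth instances.\label{tab:results}}
\end{center}
\end{table}

The deterministic part of the proof in~\cite{BRRV} consists of seven lemmas
and two corollaries. It sorts the machines into classes by load, shows that no
two consecutive classes are empty and that the speeds decay geometrically,
converts speeds into job sizes, and finally shows that half of the jobs are
small. We follow the median size of the unfinished jobs over time instead. No
machine classes are needed, and the statement about half of the jobs requires
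no separate argument, because it is the invariant of our induction.

\paragraph{Related work.}
In the worst case, list scheduling on related machines has performance
guarantee~$\Theta(\log m)$, by results of Cho and Sahni~\cite{CS} and Aspnes
et al.~\cite{AAFPW}. Czumaj and V\"ocking~\cite{CV} obtained the tight bound
$\Theta(\log m/\log\log m)$ for pure Nash equilibria. Both~\cite{AAFPW}
and~\cite{CV} use that speeds double from one load level to a higher one, and
the machine classes of~\cite{BRRV} come from~\cite{CV}. Our lemma is an
analogue of this doubling for job sizes. Bounding the work that remains after
a given time by comparison with an optimal schedule is also a known technique;
see Azar, Naor, and Rom~\cite{ANR} and Azar, Jain, and Mirrokni~\cite{AJM}.

The proof in~\cite{BRRV} is the only earlier proof of the smoothed bound that
we are aware of. We keep its notion of a near list schedule, its plan of
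showing that a bad schedule forces half of the jobs to be tiny, and its
concluding union bound. The new ingredient is Lemma~\ref{lem:median}. For the
lower bound we use the machine and job classes of~\cite{BRRV}, which are
modeled on~\cite{CV}, and simplify the analysis by presenting the jobs in a
different order. No result from the literature is assumed in our proofs.

Section~\ref{subsec:upper} contains the upper bound and
Section~\ref{subsec:lower} the lower bound. Section~\ref{sec:conclusion}
closes with some remarks.

\section{Unrestricted Related Machines}

\subsection{The Upper Bound for List and Lex-jump Optimal Schedules}
\label{subsec:upper}

\begin{theorem}
\label{thm:upper}
For every $\phi\geq1$, every $\phi$-smooth instance~$\mathcal I$, and every
$\alpha>0$,
\[
  \Prob_{I\sim\mathcal I}[R(I)\geq\alpha]
  \leq\left(\frac{8\phi}{2^{\alpha/4}}\right)^{n/2}
  \quad\text{and}\quad
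  \E_{I\sim\mathcal I}[R(I)]\leq4\log_2\phi+12+\frac{12}{n}\,.
\]
\end{theorem}

Fix an instance~$I$ and a schedule $\sigma\in\Lex(I)\cup\List(I)$. Multiplying
all speeds by a common factor only changes the unit of time, so we assume that
$\copt=1$. Let every machine run its jobs one after another from time~$0$
without idling, in the order of the list if~$\sigma$ is a list schedule and in
any order otherwise. Let~$C_j$ be the completion time of job~$j$. Then
\begin{equation}
\label{eq:near}
  C_j\leq L_i+\frac{p_j}{s_i}
  \qquad\text{for every job~$j$ and every machine~$i$.}
\end{equation}
For a list schedule this was true when~$j$ was placed, and loads only grow
afterwards. For a lex-jump optimal schedule, even the load of the machine
of~$j$ is at most the right-hand side. Inequality~\eqref{eq:near} is the near
list property of~\cite{BRRV}, and it is all we use about~$\sigma$.

For $0\leq t\leq\cmax(\sigma)$ let $U(t)=\{j\colon C_j\geq t\}$ be the set of
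jobs that are not finished before time~$t$. This set is nonempty, and we
denote its median size by~$\mu(t)$.

\begin{lemma}
\label{lem:median}
If $0\leq t\leq\cmax(\sigma)-4$, then $\mu(t+4)\geq2\mu(t)$.
\end{lemma}

\begin{proof}
Consider the big jobs $B=\{j\in U(t)\colon p_j\geq\mu(t)\}$ and the fast
machines $F=\{i\colon s_i\geq\mu(t)\}$. As $\copt=1$, an optimal schedule puts
all of~$B$ on~$F$, so $F\neq\emptyset$ and $p(B)\leq\sum_{i\in F}s_i$. All
work that~$\sigma$ performs after time~$t$ belongs to jobs in~$U(t)$, and~$B$
contains the larger half of these jobs. Therefore
\[
  \sum_{i\in F}s_i\,(L_i-t)\;\leq\;p(U(t))\;\leq\;2p(B)
  \;\leq\;2\sum_{i\in F}s_i\,,
\]
and some machine $i\in F$ has $L_i\leq t+2$. By~\eqref{eq:near}, every job
$j\in U(t+4)$ has size $p_j\geq s_i(C_j-L_i)\geq2s_i\geq2\mu(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k=\lfloor\cmax(\sigma)/4\rfloor$. Applying Lemma~\ref{lem:median} $k$
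times gives $\pmax\geq\mu(4k)\geq2^k\mu(0)=2^k\pmed$. Since
$\cmax(\sigma)<4k+4$ and~$\sigma$ was arbitrary,
\begin{equation}
\label{eq:det}
  R(I)<4+4\log_2\frac{\pmax}{\pmed}\,.
\end{equation}

Now let $I\sim\mathcal I$, so that $\pmax\leq1$, and put $x=2^{1-\alpha/4}$.
If $R(I)\geq\alpha$, then $\pmed\leq x$ by~\eqref{eq:det}, that is, some
$\lceil n/2\rceil$ jobs all have size at most~$x$. The sizes are independent,
and each is at most~$x$ with probability at most~$\phi x$. For $\phi x\leq1$,
a union bound over at most~$2^n$ sets of jobs yields
\[
  \Prob[R(I)\geq\alpha]\leq2^n(\phi x)^{n/2}
  =\left(\frac{8\phi}{2^{\alpha/4}}\right)^{n/2}.
\]
For $\phi x>1$ the right-hand side exceeds~$1$ and there is nothing to prove.
Finally, let $\alpha_0=4\log_2\phi+12$. At $\alpha=\alpha_0+u$ the tail bound
equals~$2^{-un/8}$, and hence
\[
  \E[R(I)]\leq\alpha_0+\int_0^\infty2^{-un/8}\,\mathrm du
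  =\alpha_0+\frac{8}{n\ln2}\leq\alpha_0+\frac{12}{n}\,.\qedhere
\]
\end{proof}

\subsection{The Lower Bound for List and Lex-jump Optimal Schedules}
\label{subsec:lower}

The logarithmic growth in Theorem~\ref{thm:upper} is necessary for each of the
two algorithms.

\begin{theorem}
\label{thm:lower}
For every $\phi\geq3$ there is a $\phi$-smooth instance such that each of its
realizations~$I$ has a schedule $\sigma\in\Lex(I)\cap\List(I)$ with
$\cmax(\sigma)/\copt\geq\lfloor\log_2(\phi-1)\rfloor/3$.
\end{theorem}

Let $r=\lfloor\log_2(\phi-1)\rfloor$. For $\ell=0,\ldots,r$ we take a
class~$M_\ell$ of $r!/\ell!$ machines of speed~$2^\ell$. For $\ell=1,\ldots,r$
we take a class~$J_\ell$ of $\ell\,|M_\ell|=|M_{\ell-1}|$ jobs with sizes
uniform in $[2^\ell/\phi,(2^\ell+1)/\phi)\subseteq[0,1]$. This instance is
$\phi$-smooth. Fix a realization and multiply all sizes by~$\phi$, so that
those in~$J_\ell$ lie in $[2^\ell,2^\ell+1)$. As $\ell/2^\ell\leq1/2$,
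\begin{equation}
\label{eq:load}
  \text{any $k\leq\ell$ jobs of~$J_\ell$ give a machine of~$M_\ell$ a load in
  $[k,k+\tfrac12)$.}
\end{equation}

The list consists of rounds $d=r-1,r-2,\ldots,0$. Round~$d$ presents
$|M_\ell|$ new jobs of~$J_\ell$ for $\ell=d+1,\ldots,r$, in this order.
Class~$J_\ell$ takes part in~$\ell$ rounds, so every job is listed.
Let~$\sigma$ be a list schedule for this list.

\begin{lemma}
\label{lem:rounds}
In round~$d$, every machine of~$M_\ell$ with $\ell>d$ receives one job
of~$J_\ell$, and no other assignments are made.
\end{lemma}

\begin{proof}
Consider a job $j\in J_\ell$ in round~$d$, and assume inductively that all
earlier jobs were placed in accordance with the lemma. Call a machine of~$M_h$
\emph{waiting} if $h>d$ and it has not yet received a job in this round. A
machine of~$M_h$ holds $h-d-1$ jobs if it is waiting and $\max\{h-d,0\}$ jobs
otherwise, all from~$J_h$. By the order within the round, some machine
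of~$M_\ell$ is waiting, and no slower machine is.

By~\eqref{eq:load}, job~$j$ would finish before time $\ell-d+\frac12$ on a
waiting machine of~$M_\ell$. On a waiting machine of~$M_h$ with $h>\ell$, it
would finish no earlier than $h-d-1+2^{\ell-h}\geq\ell-d+\frac12$. On a machine
of any class~$M_h$ that is not waiting, it would finish no earlier than
\begin{equation}
\label{eq:move}
  h-d+2^{\ell-h}\geq\ell-d+1\,,
\end{equation}
where we used that $2^z\geq z+1$ for every integer~$z$. Hence~$j$ goes to a
waiting machine of~$M_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:rounds}, every machine of~$M_\ell$ ends up with
exactly~$\ell$ jobs, all from~$J_\ell$, and so with a load in
$[\ell,\ell+\frac12)$. Moving one of these jobs to another machine, say
in~$M_h$, would give that machine a load of at least $h+2^{\ell-h}\geq\ell+1$,
by~\eqref{eq:move} with $d=0$. Thus~$\sigma$ is lex-jump optimal, and
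$\cmax(\sigma)\geq r$. On the other hand, we can give every job of~$J_\ell$
its own machine in~$M_{\ell-1}$, where it takes time at most
$(2^\ell+1)/2^{\ell-1}\leq3$. Hence $\copt\leq3$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} recover the
bound~$\Theta(\log\phi)$ of~\cite{BRRV} for list scheduling, for the lex-jump
algorithm, and thereby for the smoothed price of anarchy on parallel links. We
have not treated the separate results of~\cite{BRRV} on the jump algorithm and
on restricted machines.

Independence of the sizes is needed only for the exponent~$n/2$ in the tail
bound. If the sizes are arbitrarily dependent with marginal densities
$f_j\colon[0,1]\to[0,\phi]$, then Markov's inequality for the number of jobs
of size at most~$x$ gives $\Prob[\pmed\leq x]\leq2\phi x$.
Inequality~\eqref{eq:det} then yields
$\Prob[R(I)\geq\alpha]\leq4\phi/2^{\alpha/4}$, and integration gives
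$\E[R(I)]\leq4\log_2\phi+14$.

We have chosen the constants to keep the proofs short. A natural next step
would be to determine the exact coefficient of~$\log\phi$, and to decide
whether it is the same for the two algorithms.

\end{document}
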